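\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\LogJac}{LogJac}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Glog}{G^{\mathrm{log}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
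\newcommand{\oM}{\overline{\mathcal{M}}}

\title{Lattice Points and the Birational Classification of Orbifold Compactified Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feusi and Molcho classified the toroidal orbifold compactifications of a family of Jacobians or tori up to equivariant birational equivalence, by finding in each class a minimal logarithmic model of combinatorial nature. We give a short proof of their theorem. All compactifications are treated as subsheaves of one logarithmic group, and their birational classes are read off from standard log points. The single algebraic model that the proof requires is written down using tropical theta functions of order two. For tori, the base may be any log smooth log scheme.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Following Kresch and Tschinkel \cite{KT}, two orbifolds are called birationally equivalent when a third one maps to both by proper, birational and \emph{representable} morphisms. Under this definition a single birational class of varieties breaks up into many classes of orbifolds. Schmitt \cite{Sch} determined the equivariant classes of proper toric orbifolds in terms of sublattice colorings. Feusi and Molcho \cite{FM} then interpreted these colorings as the fans of minimal objects in logarithmic geometry, and extended the classification to compactified Jacobians. The purpose of this paper is to give a shorter proof of their main theorem.

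\subsection{Our results}
Let $S$ be a connected log smooth log scheme of finite type over an algebraically closed field $K$ of characteristic $0$. We write $B^\circ\subseteq B$ for the locus where a log structure is trivial, and put $U=S^\circ$. We consider a pair $G\subseteq\Glog$ of one of the following kinds.
\begin{itemize}
\item[(J)] $G=\Pic^{[0]}(C/S)$ and $\Glog=\LogJac(C/S)$, for a proper vertical log curve $C\to S$.
\item[(T)] $G$ is a torus over $S$ with character sheaf $\Lambda$, and $\Glog(B)=\Hom(\Lambda_B,\cM_B^{\gp})$.
\end{itemize}

\begin{definition}\label{def:orb}
An \emph{orbifold compactification} of $G$ is a log DM stack $Y$, proper and log smooth over $S$, with an action of $G$ and an equivariant isomorphism $Y^\circ\cong G_U$, such that the unit section of $G_U$ extends to a section $S\to Y$. Morphisms are equivariant $S$-morphisms which are the identity on $G_U$. Two orbifold compactifications are \emph{birationally equivalent} if a third one has representable morphisms to both.
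\end{definition}

In case (J) these are the compactified Jacobians of \cite[Definition 6.1]{FM}. In case (T), for $S=U$, they are the complete toric orbifold bundles of \cite[Definition 7.1]{FM}; see Proposition \ref{prop:bundles}.

The classification passes through certain subsheaves of $\Glog$, the \emph{log compactifications}, and certain substacks of the tropicalization $\Sigma$ of $\Glog$, the \emph{tropical compactifications}. Each kind has a generalized version, in which one can speak of minimal objects (Definitions \ref{def:log} and \ref{def:trop}). A substack $\cY\subseteq\Sigma$ has a geometric realization $\cR(\cY)\subseteq\Glog$. We denote by $M_\cY$ the largest substack of $\Sigma$ with the same lattice points as $\cY$.

\begin{theorem}\label{thm:main}
In both cases \textup{(J)} and \textup{(T)} the following statements hold.
\begin{enumerate}
\item Every orbifold compactification has a unique morphism to $\Glog$ extending the inclusion of $G_U$. This identifies the category of orbifold compactifications with the category of those log compactifications which are log DM stacks.
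\item The functor $\cR$ is an equivalence from tropical compactifications to log compactifications.
\item Every birational class of generalized tropical, or log, compactifications has a unique minimal object, which is terminal in the class. For a tropical compactification $\cY$, the minimal objects in the classes of $\cY$ and $\cR(\cY)$ are $M_\cY$ and $\cR(M_\cY)$. The functor $\cR$ is an equivalence between the minimal objects on the two sides.
\item Every birational class of generalized log compactifications contains exactly one birational class of orbifold compactifications. This remains true if one admits only orbifold compactifications in which $G$ is open.
\end{enumerate}
Thus there is a commutative diagram
\[
\begin{tikzcd}
\parbox{3.6cm}{\centering orbifold\\ compactifications} \ar[r,hook] \ar[d] &
\parbox{3.8cm}{\centering log\\ compactifications} \ar[d] &
\parbox{4.4cm}{\centering tropical\\ compactifications} \ar[l,"\cR"',"\sim"] \ar[d,"\cY\mapsto M_\cY"] \\
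\parbox{3.6cm}{\centering birational classes} \ar[r,"\sim"'] &
\parbox{3.8cm}{\centering minimal generalized\\ log compactifications} &
\parbox{4.4cm}{\centering minimal generalized\\ tropical compactifications.} \ar[l,"\cR"',"\sim"]
\end{tikzcd}
\]
\end{theorem}

This is \cite[Theorem 1.4]{FM}, in the precise form given by Propositions 2.23 and 7.7 and Corollaries 3.37, 5.5, 6.8, 6.10 and 7.10 of that paper. As in those statements, the top row concerns log compactifications, also called log alterations of $\Glog$, and the generalized ones enter in the bottom row. The proofs in \cite{FM} assume that $C$ has a section in case (J), and that $S=U$ in case (T). We need neither assumption.

Two ideas shorten the argument. First, whether a morphism to $\Glog$ factors through $\cR(\cY)$ can be tested on log points, and a representable log \'etale monomorphism cannot take a root of a standard log point. This gives one criterion, Lemma \ref{lem:key}, from which the whole birational classification is read off. In \cite{FM}, minimal objects are constructed twice and then compared, using log flat descent and structure theorems for log modifications. Second, to return to orbifolds one needs just one algebraic model of $\Glog$. For Jacobians we define it by an explicit condition on the cycles of the dual graph. This replaces the study of the diagonal of a tropical abelian variety in \cite[Lemma 4.17]{FM}, as well as the existence and representability theorems for models in \cite{KKN4,KKN5}.

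We use no result of \cite{FM}. Besides toric geometry and the foundations of Artin fans, our inputs are the three published facts about $\LogJac$ in Theorem \ref{thm:inputs}, on which \cite{FM} also relies.

Several ideas are borrowed. The framework, the description of minimal objects by lattice points, and the use of the N\'eron mapping property are due to Feusi and Molcho. Step 3 of Proposition \ref{prop:local} and Step 3 of Lemma \ref{lem:orb} adapt arguments from their Lemma 3.40 and Corollary 6.5. Comparing lattices on a common refinement is Schmitt's method \cite{Sch}. Sets of lattice points that govern the lifting of points occur as Abramovich's firmaments \cite{Abr}; see also \cite{HMPP}. Our model of the Jacobian is a variant of the Voronoi constructions of \cite{OS,Ale}, expressed through tropical theta functions \cite{MZ}.

\subsection{Organization of the paper}
Section \ref{sec:setup} contains the definitions and the facts we quote. Parts (2) and (3) of Theorem \ref{thm:main} are proved in Sections \ref{sec:corr} and \ref{sec:bir}. Section \ref{sec:orb} deduces parts (1) and (4) from the existence of an algebraic model, which is constructed in Section \ref{sec:jac} for Jacobians and in Section \ref{sec:tori} for tori.

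\subsection{Conventions}
\begin{itemize}
\item Log schemes are fs and locally of finite type over $K$, fiber products are fs, and points are $K$-points. Sheaves are taken in the strict \'etale topology.
\item A log algebraic space, log DM stack or log algebraic stack is a space or stack with an fs log structure. We identify it with its functor on log schemes. \emph{Representable} means representable by log algebraic spaces.
\item If $B$ is log smooth over $K$, then $B$ is normal and $j\colon B^\circ\to B$ is dense. Moreover $\cM_B=\mathcal{O}_B\cap j_*\mathcal{O}^*_{B^\circ}$ and $\cM_B^{\gp}=j_*\mathcal{O}^*_{B^\circ}$ \cite{Kat,Niz}.
\item A \emph{cone} is a sharp fs monoid $\sigma$, viewed as the set of lattice points of the real cone $\sigma_\RR$. Interiors are relative interiors. We put $\sigma^\vee=\Hom(\sigma,\NN)$ and $V_\sigma=\Spec K[\sigma^\vee]$, with dense torus $T_\sigma$ and Artin cone $\cA_\sigma=[V_\sigma/T_\sigma]$. The cone of a point $b\in B$ is $\sigma_b=\oM_{B,b}^\vee$.
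\end{itemize}

\section{From compactifications to cones}\label{sec:setup}

From now on we write $X=\Glog$. A \emph{log modification} is a representable, proper, log \'etale monomorphism which is surjective after every base change.

\begin{definition}\label{def:log}
A \emph{log compactification} is a $G$-stable subsheaf $Y\subseteq X$ containing the unit section, whose base change along any $B\to X$ is a log DM stack, proper and log \'etale over $B$.

A \emph{generalized log compactification} is a $G$-stable subsheaf $Y\subseteq X$ containing a log compactification $Y'$ such that $Y'\to Y$ is a log modification. Morphisms are inclusions. Two such subsheaves are \emph{birationally equivalent} if they contain a third one whose inclusion into each is proper and representable. We call $Y$ \emph{minimal} if, for every log modification $B'\to B$ of log algebraic spaces, a morphism $B\to X$ factors through $Y$ as soon as its restriction to $B'$ does.
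\end{definition}

Minimality is thus descent relative to $X$, as in the proof of \cite[Proposition 2.23]{FM}. The qualification matters, since even the structure sheaf does not always descend along log modifications \cite{MW2}.

\subsection{Stacks on cones}
Let $\Sigma$ be a category fibered in groupoids over the category of cones. We call its objects $x\colon\sigma\to\Sigma$ the cones of $\Sigma$, and write $\cY_x\subseteq\sigma$ for the pullback of a substack $\cY\subseteq\Sigma$ along $x$. Let $\cA_\Sigma$ be the stackification of $B\mapsto\varinjlim\Sigma(\sigma)$, where the colimit runs over homomorphisms $\sigma^\vee\to H^0(B,\oM_B)$. For a cone this is its Artin cone \cite[Proposition 5.17]{Ols}, and cone stacks correspond in this way to Artin fans \cite[Theorem 6.11]{CCUW}.

Since fs monoids are finitely presented, the stalk of $\cA_\Sigma$ at $b\in B$ is $\Sigma(\sigma_b)$. So a morphism $B\to\cA_\Sigma$ has a \emph{type} $\sigma_b\to\Sigma$ at each point $b$. On an \'etale neighborhood of $b$ it factors through $V_{\sigma_b}\to\cA_{\sigma_b}\to\cA_\Sigma$ by a strict morphism to $V_{\sigma_b}$. Comparing stalks, we see that $\Sigma\mapsto\cA_\Sigma$ preserves fiber products, and that
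\begin{equation}\label{eq:types}
B\to\cA_\Sigma\text{ factors through }\cA_\cY\iff\text{all its types lie in }\cY.
\end{equation}

A \emph{subcone} of $\sigma$ is a submonoid $\tau$ which is a cone; the subgroup $\tau^{\gp}\subseteq\sigma^{\gp}$ need not be saturated. A \emph{stacky fan} in $\sigma$ is a finite non-empty set $\Delta$ of subcones, closed under taking faces, whose real cones have pairwise disjoint interiors. Any two members meet in a common face, because their real intersection is convex and is a union of common faces. We identify $\Delta$ with the functor of maps to $\sigma$ that land in a member of $\Delta$, and write $|\Delta|\subseteq\sigma$ for the union of the members. We call $\Delta$ \emph{complete} if its real cones cover $\sigma_\RR$, and a \emph{subdivision} if $|\Delta|=\sigma$. The intersection of two complete stacky fans is again one.

For $B\to\cA_\sigma$ put $B[\Delta]=B\times_{\cA_\sigma}\cA_\Delta$, and similarly $B[\tau]$ for a subcone $\tau$. The stack $V_\sigma[\Delta]$ is the toric DM stack of $\Delta$ (cf.\ \cite{GM}), covered by the open substacks
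\[
V_\sigma[\tau]=[(V_\tau\times T_\sigma)/T_\tau],\qquad\tau\in\Delta.
\]
It is irreducible, and it is separated and log \'etale over $V_\sigma$. Its coarse space is the toric variety of the fan $\{\tau_\RR\}$ in the lattice $\sigma^{\gp}$. Hence it is proper over $V_\sigma$ exactly when $\Delta$ is complete, and it is then surjective. If $\Delta$ is a subdivision, it is a toric variety.

\subsection{The tropicalization of the logarithmic group}
We first fix an Artin fan for $S$ in the sense of \cite[Definition 43]{PRSS}. Any choice with the following properties will do.

\begin{lemma}\label{lem:artinfan}
There are a cone stack $\Sigma_S$ and a strict smooth morphism $S\to\cA_S:=\cA_{\Sigma_S}$ of finite type, with non-empty geometrically connected fibers, such that the tropical curve of $C$ in case \textup{(J)}, or the sheaf $\Lambda$ in case \textup{(T)}, descends to $\cA_S$.
\end{lemma}

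\begin{proof}
We use the relative form of the usual construction \cite[\S3]{ACMW}. The datum to be descended is a morphism from $S$ to an Artin fan $\cD$. In case (J), $\cD$ comes from the cone stack of tropical curves, constructed as in \cite{CCUW} without the stability condition. In case (T), it classifies the monodromy group of $\Lambda$, which is finite because $S$ is normal \cite[X, 5.16]{SGA3}. Olsson's stack $\mathrm{Log}_\cD$ of fs log structures over $\cD$ is an Artin fan, and $S\to\mathrm{Log}_\cD$ is strict, smooth and of finite presentation \cite{Ols}. Let $\cA_S$ be the space of connected components of its geometric fibers \cite[Th\'eor\`eme 2.5.2]{Rom}. It is representable and \'etale over $\mathrm{Log}_\cD$, hence an Artin fan \cite[Lemma 2.3.1]{AW}.
\end{proof}

We now define $\Sigma\to\Sigma_S$ by giving the lifts of a cone $\sigma\to\Sigma_S$. In case (T), they are the homomorphisms $\Lambda\to(\sigma^\vee)^{\gp}$. In case (J), the cone carries a graph $\Gamma$ with edge lengths $\ell_e\in\sigma^\vee$. Put
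\[
H=H_1(\Gamma,\ZZ),\qquad Q(h,k)=\sum_e h_ek_e\ell_e,
\]
and write $a\le b$ for $b-a\in\sigma^\vee$. A homomorphism $\phi\colon H\to(\sigma^\vee)^{\gp}$ is \emph{bounded} if for each $h$ there is an $n$ with $\phi(h)\le nQ(h,h)$. The lifts are the bounded homomorphisms, modulo those of the form $Q(k,\cdot)$ with $k\in H$. In both cases the zero section is a substack $\Sigma_S\subseteq\Sigma$.

\begin{theorem}\label{thm:inputs}
The sheaf $X$ has the following properties.
\begin{enumerate}
\item[(A)] There is an isomorphism of groups $X/G\cong S\times_{\cA_S}\cA_\Sigma$.
\item[(B)] The diagonal $X\to X\times_SX$ is representable by finite morphisms.
\item[(C)] If $B\to S$ is a morphism and $B$ is log smooth over $K$, then $X(B)\to X(B^\circ)$ is bijective.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (J), the right side of (A) is the tropical Jacobian of Molcho and Wise, and (A) and (B) are \cite[Theorems D and A]{MW}. Statement (C) is the N\'eron mapping property \cite[Theorem 1.7]{HMOP} for the curve $C_B\to B$.

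In case (T), statement (A) is the equality $\cM^{\gp}/\mathcal{O}^*=\oM^{\gp}$, and (C) follows from $\cM_B^{\gp}=j_*\mathcal{O}^*_{B^\circ}$. For (B), a section of $X$ over $B$ comes locally from a map $\Lambda\to P^{\gp}$ for some chart $P$ of $B$. Its vanishing locus is the pullback of the finite morphism $\Spec K[P']\to\Spec K[P]$, where $P'$ is the saturation of the image of $P$ in the cokernel of that map.
\end{proof}

By (A) we have a $G$-invariant morphism $X\to\cA_\Sigma$. For a substack $\cY\subseteq\Sigma$ and a cone $x\colon\sigma\to\Sigma$ we put
\[
\cR(\cY)=X\times_{\cA_\Sigma}\cA_\cY,\qquad Z_x=X\times_{\cA_\Sigma}V_\sigma.
\]
Thus $\cR(\Sigma_S)=G$, and $X(B)=G(B)$ when $B$ has trivial log structure. Every $B\to X$ factors \'etale locally through some $Z_x$, and $\cR(\cY)\times_XZ_x=Z_x[\cY_x]$.

\begin{lemma}\label{lem:fibration}
The sheaf $Z_x$ is a log algebraic space, and $Z_x\to V_\sigma$ is strict, smooth and of finite type, with non-empty connected fibers. A cone $x$ lies in $\cY$ if and only if $Z_x\to X$ factors through $\cR(\cY)$. In particular, $\cR(\cY_1)\subseteq\cR(\cY_2)$ if and only if $\cY_1\subseteq\cY_2$.
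\end{lemma}

\begin{proof}
By (A), $Z_x$ is a $G$-torsor over $S\times_{\cA_S}V_\sigma$, so the first claim follows from Lemma \ref{lem:artinfan}. The types of $Z_x$ are therefore exactly the faces of $x$, and we apply \eqref{eq:types}.
\end{proof}

\begin{definition}\label{def:trop}
A \emph{tropical compactification} is a substack $\cY\subseteq\Sigma$ containing the zero section such that every $\cY_x$ is a complete stacky fan. An inclusion $\cY'\subseteq\cY$ is a \emph{subdivision} if $\cY'_x$ is a subdivision for every cone $x$ of $\cY$.

A \emph{generalized tropical compactification} is a substack which has a tropical compactification as a subdivision. Two of them are \emph{birationally equivalent} if a third one subdivides both. We call $\cY$ \emph{minimal} if it contains a cone of $\Sigma$ as soon as it contains a subdivision of that cone.
\end{definition}

\begin{remark}
In \cite[Definition 3.12]{FM}, the subfunctor $\cY_x\subseteq\sigma$ is asked to be a finite cone stack covering $\sigma_\RR$. This is the same condition. Indeed, the groupoid of maps from $\NN$ to a cone stack is the disjoint union, over its cones $\tau$, of the quotients $[\mathrm{int}(\tau)/\Aut(\tau)]$. If it embeds in $\sigma$, then each $\Aut(\tau)$ is trivial, since it fixes the barycenter. The cones $\tau$ therefore embed in $\sigma$ with disjoint interiors.
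\end{remark}

\section{The tropical correspondence}\label{sec:corr}

In this section we prove part (2) of Theorem \ref{thm:main}, by reducing it to a statement over a single cone.

\begin{proposition}\label{prop:local}
Let $Z$ be a log algebraic space, and let $Z\to V_\sigma$ be strict, smooth and of finite type, with non-empty connected fibers. Let $Y\to Z$ be a proper log \'etale monomorphism from a non-empty log DM stack. Then $Y=Z[\Delta]$ for a complete stacky fan $\Delta$ in $\sigma$.
\end{proposition}

The proof uses the following observation, which will also control representability in Section \ref{sec:bir}.

\begin{lemma}\label{lem:mono}
Let $Y\to B$ be a monomorphism from a log DM stack to a log algebraic space, sending $y$ to $b$. Then the cokernel of $\oM_{B,b}^{\gp}\to\oM_{Y,y}^{\gp}$ has order at most $|\Aut(y)|$. In particular $\sigma_y\to\sigma_b$ is injective.
\end{lemma}

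\begin{proof}
Regard $y$ as a log point, strict over $Y$. A homomorphism $u$ from the cokernel to $K^*$ defines an automorphism $m\mapsto u(m)m$ of this log point over $B$. Since $Y\to B$ is a monomorphism, composing with this automorphism does not change the isomorphism class of $y\to Y$. Hence it is induced by an element of the stabilizer $\Aut(y)$. So there are at most $|\Aut(y)|$ such $u$, and the claim follows because $K$ is algebraically closed of characteristic $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Step 1 (The cones). By Lemma \ref{lem:mono}, each $\sigma_y$ is a subcone of $\sigma$. Let $\Delta$ be the set of these subcones. The stack $Y$ is log smooth, so a small \'etale neighborhood of $y$ is strict, smooth and surjective over $\cA_{\sigma_y}$. The cones of the points near $y$ are thus exactly the faces of $\sigma_y$. Hence $\Delta$ is closed under taking faces, and it is finite because $Y$ is quasi-compact.

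Step 2 (Charts). For $\tau\in\Delta$, the points whose cone is a face of $\tau$ form an open substack $Y^\tau\subseteq Y$. By \eqref{eq:types} it maps to $Z[\tau]$. This map is strict, since both sides are strict over $\cA_\tau$. It is also a log \'etale monomorphism, and therefore an open immersion.

Step 3 (The interiors are disjoint). For a subcone $\tau\subseteq\sigma$, let $O_\tau\subseteq Z[\tau]$ be the preimage of the closed point of $\cA_\tau$. It is smooth with connected fibers over an orbit of $V_\sigma[\tau]$, so it is irreducible. Suppose that the real cones of $\tau,\tau'\in\Delta$ have a common interior point. By rationality we may take it to be an element $v\in\tau\cap\tau'$. Put $\nu=\NN v$. The map $\cA_\nu\to\cA_\tau$ preserves closed points, so $O_\nu$ surjects onto $O_\tau$, and likewise onto $O_{\tau'}$. The preimages of $Y^\tau$ and $Y^{\tau'}$ are then non-empty open subsets of $O_\nu$, and they have a point in common. This gives a log point of $Z$ which lifts to $Y$ both at a point with cone $\tau$ and at a point with cone $\tau'$. Lifts are unique, so $\tau=\tau'$.

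Step 4 (Conclusion). We have shown that $\Delta$ is a stacky fan. By Step 2, the monomorphism $Y\to Z[\Delta]$ is an open immersion. It is also closed, since $Y$ is proper and $Z[\Delta]$ is separated over $Z$. The stack $Z[\Delta]$ is connected, being smooth with non-empty connected fibers over $V_\sigma[\Delta]$. So $Y=Z[\Delta]$. Properness descends along $Z\to V_\sigma$, so $\Delta$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(2)]
Let $\cY$ be a tropical compactification. Then $\cR(\cY)$ is $G$-stable and contains $G$. Over any $B\to X$ it is \'etale locally a strict base change of some $V_\sigma[\cY_x]\to V_\sigma$. So it is a log compactification, and it is surjective over $X$ after every base change. By Lemma \ref{lem:fibration}, $\cR$ is fully faithful.

Conversely, let $Y$ be a log compactification. It contains $G$, so $Y\times_XZ_x$ contains $Z_x^\circ$ and is non-empty. By Proposition \ref{prop:local}, $Y\times_XZ_x=Z_x[\Delta_x]$ for a complete stacky fan $\Delta_x$. Let $\cY$ be the substack of cones $x$ for which $Z_x\to X$ factors through $Y$. For $f\colon\rho\to\sigma$, the cone $xf$ lies in $\cY$ exactly when $Z_{xf}\to Z_x$ factors through $Z_x[\Delta_x]$. By \eqref{eq:types} this means that $f$ lies in $\Delta_x$. Thus $\cY_x=\Delta_x$. The subsheaves $Y$ and $\cR(\cY)$ agree over every $Z_x$, so they are equal. Finally, $\cR(\Sigma_S)=G\subseteq Y$ shows that $\cY$ contains the zero section.
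\end{proof}

\section{Solution of the birational problem}\label{sec:bir}

A \emph{lattice point} of $\cY\subseteq\Sigma$ is an isomorphism class of maps $\NN\to\cY$. We write $|\cY|$ for the set of lattice points. The substack $M_\cY\subseteq\Sigma$ consists of the cones all of whose lattice points lie in $|\cY|$. If $\cY$ is a tropical compactification, then by definition
\begin{equation}\label{eq:M}
x\in M_\cY\iff\cY_x\text{ is a subdivision}.
\end{equation}
Hence the generalized tropical compactifications are the substacks $\cY$ with $\cY'\subseteq\cY\subseteq M_{\cY'}$ for some tropical compactification $\cY'$. For these, $|\cY|=|\cY'|$.

\begin{proposition}\label{prop:trop}
Two generalized tropical compactifications are birationally equivalent if and only if they have the same lattice points. The class of $\cY$ has $M_\cY$ as its largest member and as its only minimal member.
\end{proposition}

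\begin{proof}
Subdivision does not change lattice points. Conversely, suppose that $|\cY_1|=|\cY_2|$, and choose $\cY_i'\subseteq\cY_i$ as above. The tropical compactification $\cY_1'\cap\cY_2'$ has the same lattice points, so it subdivides both $\cY_i$ by \eqref{eq:M}.

It follows that $M_\cY$ is the largest member of the class. It is minimal, because a cone and its subdivisions have the same lattice points. If $\cY$ is minimal, then it contains every cone of $M_\cY$, since $\cY'$ subdivides each of them.
\end{proof}

For a log compactification $Y=\cR(\cY)$ we put $|Y|=|\cY|$ and $M_Y=\cR(M_\cY)$. The geometric counterpart of \eqref{eq:M} is the following.

\begin{lemma}\label{lem:key}
Let $Y$ be a log compactification and $B\to X$ a morphism from a log algebraic space. The following are equivalent.
\begin{enumerate}
\item[(a)] $B\to X$ factors through $M_Y$.
\item[(b)] $Y\times_XB$ is a log algebraic space.
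\item[(c)] $Y\times_XB\to B$ is a log modification.
\item[(d)] Some log modification $B'$ of $B$ maps into $M_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\colon\sigma\to\Sigma$ be the type at a point $b\in B$. Near $b$ we have $Y\times_XB=B[\cY_x]$, so (a) implies (b) by \eqref{eq:M}. We saw in Section \ref{sec:corr} that $Y\to X$ is surjective after every base change, so (b) implies (c). Clearly (c) implies (d).

Assume (d). We must show that $|\cY_x|=\sigma$. An interior element $v\in\sigma$ is a local homomorphism $\oM_{B,b}\to\NN$, so it is induced by a morphism $p\to B$ from the standard log point. Choose a point $b'$ of the non-empty log algebraic space $B'\times_Bp$. By Lemma \ref{lem:mono}, the map $\NN=\oM_p\to\oM_{b'}$ is surjective on associated groups. Being local, it is an isomorphism. So the type at $b'$ is the lattice point given by $v$. This type lies in $M_\cY$, and hence $v\in|\cY_x|$.

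An arbitrary $v\in\sigma$ lies in $\tau_\RR$ for some full-dimensional $\tau\in\cY_x$. Choose $w$ in the interior of $\tau$. Then $v+w$ is interior to both $\sigma$ and $\tau_\RR$, so it lies in $\tau$ by the previous paragraph. Thus $v\in\tau^{\gp}\cap\tau_\RR=\tau$.
\end{proof}

By the lemma, the generalized log compactifications are the $G$-stable subsheaves $Y$ with $Y'\subseteq Y\subseteq M_{Y'}$ for some log compactification $Y'$. If $Y''$ is another choice, then $Y''\subseteq M_{Y'}$ and $Y'\subseteq M_{Y''}$, so $|Y'|=|Y''|$ by Lemma \ref{lem:fibration}. We may therefore put $|Y|=|Y'|$ and $M_Y=M_{Y'}$.

\begin{proposition}\label{prop:log}
Two generalized log compactifications $Y_1,Y_2$ are birationally equivalent if and only if $|Y_1|=|Y_2|$. In that case $Y_1'\cap Y_2'$ is a log modification of both. The class of $Y$ has $M_Y$ as its largest member and as its only minimal member.
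\end{proposition}

\begin{proof}
If an inclusion $Y_3\subseteq Y_1$ is representable, then so is $Y_3'\subseteq Y_1$. By (b)$\Rightarrow$(a) we get $Y_3'\subseteq Y_1\subseteq M_{Y_3'}$, so $|Y_1|=|Y_3|$. Conversely, suppose that $|Y_1|=|Y_2|$. The log compactification $Y_1'\cap Y_2'$ has the same lattice points, so it is a log modification of both $Y_i$ by (a)$\Rightarrow$(c).

It follows that $M_Y$ is the largest member of the class. It is minimal by (d)$\Rightarrow$(a). If $Y$ is minimal and $B\to M_Y$ is any morphism, then the log modification $Y'\times_XB$ of $B$ maps into $Y$, and hence so does $B$. Thus $Y=M_Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(3)]
By Propositions \ref{prop:trop} and \ref{prop:log}, the minimal objects on the two sides are the $M_\cY$ and the $\cR(M_\cY)$, where $\cY$ runs over the tropical compactifications. They are terminal in their classes, and $\cR$ is fully faithful by Lemma \ref{lem:fibration}.
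\end{proof}

\section{Return to orbifolds}\label{sec:orb}

We now compare log compactifications with Definition \ref{def:orb}. For a strict square-zero thickening $B_0\subseteq B$ over $S$, property (A) gives
\begin{equation}\label{eq:etale}
(X/G)(B)=(X/G)(B_0),
\end{equation}
since $B$ and $B_0$ have the same \'etale site and characteristic sheaf.

\begin{lemma}\label{lem:orb}
Let $Y$ be an orbifold compactification. The inclusion of $G_U$ extends uniquely to a morphism $f\colon Y\to X$, which makes $Y$ a log compactification. Morphisms of orbifold compactifications are the same as inclusions in $X$.
\end{lemma}

\begin{proof}
Step 1 (The morphism). Property (C) extends to log DM stacks by \'etale descent, and gives $f$. Its uniqueness statement, applied to $G\times_SY$ and to $S$, shows that $f$ is equivariant and preserves the unit section. It also shows that morphisms of orbifold compactifications commute with the maps to $X$. For any $B\to X$, the stack $Y\times_XB$ is finite over $Y\times_SB$ by (B). So it is a log DM stack, proper over $B$.

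Step 2 ($f$ is log smooth). Let $B_0\subseteq B$ be a strict square-zero thickening, and suppose that $y_0\in Y(B_0)$ lifts the restriction of $a\in X(B)$. As $Y$ is log smooth over $S$, the point $y_0$ extends locally to some $y\in Y(B)$. The difference $g=a-f(y)$ vanishes on $B_0$, so $g\in G(B)$ by \eqref{eq:etale}. Then $g\cdot y$ extends $y_0$ and lifts $a$.

Step 3 ($f$ is a monomorphism). The log DM stack $P=Y\times_XY$ is proper and log smooth over $Y$. Hence it is normal, and $P^\circ=Y^\circ\times_{G_U}Y^\circ=G_U$ is dense in it. The diagonal $Y\to P$ is a section of a separated morphism of DM stacks, so it is finite. It is also birational, and therefore an isomorphism of underlying stacks. The log structures agree, because both are determined by the open substack $G_U$.

A log smooth monomorphism is log \'etale, so $Y$ is a log compactification. Finally, an inclusion between two such subsheaves is equivariant and is the identity on $G_U$.
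\end{proof}

\begin{lemma}\label{lem:alg}
A log compactification $Y$ which is a log algebraic stack of finite type is an orbifold compactification.
\end{lemma}

\begin{proof}
The diagonal of $Y$ over $S$ is a base change of that of $X$, and an fs fiber product is finite over the ordinary one. So the underlying stack has finite diagonal by (B). In characteristic $0$ it is then a separated DM stack. By \eqref{eq:etale} and the smoothness of $G$, the sheaf $X$ is formally log smooth over $S$. Hence $Y$ is log smooth over $S$. Since $G\subseteq Y\subseteq X$, we have $Y^\circ=G_U$, and $Y$ has the required action and section.

As $Y^\circ$ is dense, it suffices to check the valuative criterion of properness on a smooth pointed curve $(D,d)$ over $S$ with a lift $D\smallsetminus d\to G_U$. Give $D$ the log structure of the divisor $d$. By (C) the lift extends to $D\to X$. The stack $Y\times_XD$ is proper over $D$, so the lift extends to $Y$ after a ramified cover of $D$.
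\end{proof}

It remains to know that there are enough orbifolds. The next two sections prove the following statement, using only what precedes it.

\begin{proposition}\label{prop:model}
There is an orbifold compactification $W$ in which $G$ is open and for which $W\to X$ is a log modification.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(1) and (4)]
Let $Y$ be a log compactification. The log compactification $Y\cap W$ is a log modification of $Y$. It is also a log DM stack, proper over $W$, so it is an orbifold compactification by Lemma \ref{lem:alg}. It contains $G$ as the preimage of the open substack $G\subseteq W$.

If $Y$ is itself a log DM stack, then it is of finite type, since $Y\cap W$ surjects onto it. Lemmas \ref{lem:orb} and \ref{lem:alg} now give (1).

We have also seen that every birational class contains an orbifold compactification in which $G$ is open. If two orbifold compactifications $Y_1,Y_2$ lie in the same class, then $Y_1\cap Y_2\cap W$ is one of this kind, and it is representable over both by Proposition \ref{prop:log}. Conversely, birational equivalence in the sense of Definition \ref{def:orb} implies equivalence as log compactifications by Lemma \ref{lem:orb}. This proves (4).
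\end{proof}

\section{Compactified Jacobians}\label{sec:jac}

We prove Proposition \ref{prop:model} in case (J). Consider a cone $\rho\to\Sigma$, given by a graph $\Gamma$ and a bounded homomorphism $\phi\colon H\to(\rho^\vee)^{\gp}$. A \emph{circuit} is the class in $H$ of an oriented simple cycle. By the decomposition of a flow into cycles, every $h\in H$ is a \emph{conformal sum} $\sum m_i\gamma_i$. This means that the $\gamma_i$ are distinct circuits, the $m_i$ are non-negative integers, and any two $\gamma_i$ traverse their common edges in the same direction. In particular $Q(\gamma_i,\gamma_j)\ge0$, so
\begin{equation}\label{eq:conformal}
Q(h,\gamma_i)\ge m_iQ(\gamma_i,\gamma_i),\qquad Q(h,h)\ge\sum m_iQ(\gamma_i,\gamma_i).
\end{equation}

Put $\theta(h)=Q(h,h)-4\phi(h)$. We say that $h$ is \emph{least} if $\theta(h)\le\theta(h')$ for all $h'\in h+2H$. The minima of $\theta$ on the classes modulo $2H$ are the tropical theta functions of order two. We have
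\begin{equation}\label{eq:theta}
\theta(h-2k)-\theta(h)=4\bigl(Q(k,k)-Q(h,k)+2\phi(k)\bigr).
\end{equation}
So $h$ is least if and only if
\begin{equation}\label{eq:least}
Q(h,k)-2\phi(k)\le Q(k,k)
\end{equation}
for all $k\in H$. By \eqref{eq:conformal} it is enough to check this when $k$ is a circuit.

\begin{definition}
Let $\cW\subseteq\Sigma$ consist of the cones for which every class in $H/2H$ has a least element.
\end{definition}

Adding $Q(k,\cdot)$ to $\phi$ translates the least elements by $2k$, so the condition is independent of the choice of $\phi$. Contracting edges of length zero replaces $H$ by a quotient through which $Q$ and $\phi$ factor, and this does not affect the condition either. So $\cW$ is a substack, and we may leave such edges uncontracted.

\begin{proof}[Proof of Proposition \ref{prop:model} in case \textup{(J)}]
Step 1 ($\cW$ is a subdivision of $\Sigma$). On a cone $\rho\to\Sigma$, choose $n\ge1$ with $\phi(\gamma)\le nQ(\gamma,\gamma)$ for all circuits $\gamma$. Let $F_n\subseteq H$ be the finite set of conformal sums with all $m_i\le2n$. If a conformal sum $h$ has some $m_i>2n$, then $\theta(h-2\gamma_i)\le\theta(h)$ by \eqref{eq:conformal} and \eqref{eq:theta}. Repeating this, we find $h'\in F_n\cap(h+2H)$ with $\theta(h')\le\theta(h)$. The pullback of $\cW$ is therefore the subdivision of $\rho$ into the common domains of linearity of the finitely many functions
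\[
\min\{\theta(h):h\in c\cap F_n\},\qquad c\in H/2H.
\]

If $\phi=0$, every $h$ with coefficients in $\{0,\pm1\}$ is least. Each class modulo $2H$ contains such an $h$, because a subgraph with even valences is an edge-disjoint union of simple cycles. So $\cW$ contains the zero section. By Section \ref{sec:corr} and Lemma \ref{lem:key}, $W=\cR(\cW)$ is a log compactification and a log modification of $X$.

Step 2 (Finitely many subcones cover $\cW$). The remaining assertions are \'etale local on $S$. We may thus assume that $S\to\cA_S$ factors through a strict morphism $S\to\cA_\sigma$, and pull $\Sigma$ back to $\sigma$. This fixes $\Gamma$ and $H$. For a set $I\subseteq H$ of representatives of $H/2H$, let
\[
\tau_I\subseteq\sigma\times\Hom(H,\ZZ)
\]
be cut out by the finitely many inequalities \eqref{eq:least} with $h\in I$ and $k$ a circuit. They force $\phi$ to be bounded. So $\tau_I$ is a cone, and it maps to $\cW$.

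This map is a monomorphism. Indeed, suppose that all $h\in I$ are least for both $\phi$ and $\phi+Q(k,\cdot)$. Applying \eqref{eq:least} to $k$ for the first and to $-k$ for the second gives
\[
Q(h,k)=2\phi(k)+Q(k,k)\qquad\text{for all }h\in I.
\]
The differences of elements of $I$ surject onto $H/2H$, so they span $H\otimes\mathbb{Q}$. Hence $Q(k,\cdot)=0$.

On any cone of $\cW$ we can choose $\phi$ so that $0$ is least. Then $n=1$ works in Step 1, by \eqref{eq:least}. So every cone of $\cW$ lies in one of the finitely many $\tau_I$ with $I\subseteq F_1$.

Step 3 ($W$ is algebraic and $G$ is open). On a cone $\rho$ of $\cW$, the difference between $\theta(h)$ and the least value of $\theta$ on $h+2H$ lies in $\rho^\vee$. So the locus where a given $h$ is least is a face of $\rho$. The pullback of $\tau_I$ to $\rho$ is the union, over $k\in H$, of the loci where all of $I+2k$ is least. It is thus a union of faces. The same holds for the zero section, because $\phi=0$ if and only if all circuits are least: if $\gamma$ and $-\gamma$ are both least, then $\theta(\gamma)=\theta(-\gamma)$, so $\phi(\gamma)=0$.

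Unions of faces realize to open immersions. Hence $G$ is open in $W$, and finitely many $\cR(\tau_I)$ form an open cover of $W$. Each $\cR(\tau_I)$ is a $G$-torsor over $S\times_{\cA_\sigma}\cA_{\tau_I}$, so it is a log algebraic stack of finite type. The same is then true of $W$, and Lemma \ref{lem:alg} finishes the proof.
\end{proof}

\section{Toric orbifold bundles}\label{sec:tori}

\begin{proof}[Proof of Proposition \ref{prop:model} in case \textup{(T)}]
The monodromy group of $\Lambda$ is finite, so it preserves some finite spanning set of characters. The hyperplanes orthogonal to these characters cut out a complete, monodromy-invariant fan. Let $W\to S$ be the associated bundle of toric varieties, with the log structure of $S$ and of the toric boundary. It is an orbifold compactification in which $G$ is open, and so a log compactification by Lemma \ref{lem:orb}. It is a log algebraic space, so $W\to X$ is representable by (B), and is a log modification by Lemma \ref{lem:key}.
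\end{proof}

This completes the proof of Theorem \ref{thm:main}. We finish by comparing Definition \ref{def:orb} with the locally trivial compactifications used in \cite{FM}.

\begin{proposition}\label{prop:bundles}
In case \textup{(T)} with $S=U$, the orbifold compactifications are exactly the equivariant compactifications of $G$ which, \'etale locally on $S$, are products of $S$ with a proper toric DM stack.
\end{proposition}

\begin{proof}
Such a bundle, with its toric log structure, satisfies Definition \ref{def:orb}. Conversely, let $Y$ be an orbifold compactification. Working \'etale locally, we may assume that $G=S\times T$ and take $\cA_S=\Spec K$. By Theorem \ref{thm:main}\,(1) and (2), $Y=\cR(\cY)$ is the product of $S$ with the realization $Y_0$ of $\cY$ over $K$. The stack $Y_0$ is a fiber of $Y$. It is therefore a proper normal DM stack with an action of its dense open torus $T$, that is, a toric DM stack \cite[\S3.10]{GM}.
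\end{proof}

\begin{remark}
Over a point, a toric DM stack with stacky fan $\Delta$ has $|Y|=\bigcup_{\tau\in\Delta}\tau$. A sublattice coloring $(C_{N'})$ of \cite{Sch} records this set as $\bigcup_{N'}C_{N'}\cap N'$.

If $S\ne U$, the locally trivial compactifications are still separated into birational classes by their lattice points, since local triviality is preserved by intersection. However, they no longer meet every class. Take $S=\mathbb{A}^1$ with its toric log structure and $G=\mathbb{G}_m$, so that $|\Sigma|=\NN\times\ZZ$. A locally trivial $Y$ has $|Y|=\NN\times L$ for some $L\subseteq\ZZ$. The stacky fan whose maximal cones are generated by consecutive pairs among $(0,-1)$, $(1,0)$, $(2,2)$, $(0,1)$ contains $(0,1)$ but not $(1,1)$. This is why Definition \ref{def:orb} does not impose local triviality.
\end{remark}

\end{document}
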